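# Universality of typical and rare critical fluctuations on the torus, beyond the solvable Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measured in units of its own width, a sum of weakly dependent variables forgets the law of its summands. Recent simulations indicate that the magnetisation of a critical two-dimensional magnet does the same, even far into the tails. We prove this for every monotone finite-range model whose spin correlations in planar domains converge to those of the Ising conformal field theory. By a recent theorem, this class contains infinite families of models with no known exact solution. On the torus, all of them share one limiting density for the normalised magnetisation $u$. They also share the tail law $-\log P\sim c^{**}u^{16}/16$ throughout $1\ll u\ll L^{1/8}$, and $c^{**}$ equals the conjectured combination of a finite-size and a bulk amplitude. The main step is a passage from planar domains to the torus, obtained by comparing noisy copies of two different models.

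## I. Introduction

The central limit theorem owes its reach to the fact that a single normalisation removes all microscopic detail. The Gaussian law is lost at a critical point, but since Binder's work [1] the normalised order parameter has been expected to keep a universal distribution in each geometry. Its tails should decay as $\exp(-c|u|^{\delta+1})$, with $\delta=15$ for the two-dimensional Ising class [2]. Teza and Stella tied $c$ to the bulk free energy through an extensivity hypothesis [3], and Zhu *et al.* gave a scaling argument for its universality after normalisation [4].

Fytas *et al.* [5] recently followed these tails down to probabilities of $10^{-200}$ in the Ising model and three Blume–Capel models. They measured a common amplitude $c^{**}=0.853(3)$ and conjectured the exact value $0.855\,598$. Their derivation assumes extensivity, and also that one factor converts lattice spins into the continuum field both on the torus and in the bulk. They leave extensivity and the universality of $c^{**}$ as open theoretical questions.

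The rigorous results that we know on these tails concern the nearest-neighbour model. Camia, Garban and Newman obtained the exponent 16 [6]. Liu, Shao *et al.* found the sharp asymptotic density for a window in the infinite lattice [7]. For the same model, spin correlations converge in planar domains [8] and on the torus [9], where the limits are those predicted in Ref. [10].

Beyond solvable models, a recent preprint proves convergence of correlations for weak multispin perturbations [11]. It covers separated spins at zero field, in simply connected domains and in the infinite plane. Finite tori, magnetic fields and large deviations lie outside its statement.

Here we show that, for monotone models, planar convergence implies universality of the whole distribution on the torus, including its tails. Combined with Ref. [11], this proves the universality observed in Ref. [5] for infinite families of interacting models. We need no Lee–Yang theorem or Griffiths–Hurst–Sherman inequality for these models.

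### A. Noisy copies: Overview

Two different models disagree at the lattice scale, so their configurations cannot be compared directly. We therefore pass each spin through a very noisy channel, tuned so that only long-distance correlations affect the output. In a planar domain, the outputs of the two models then become indistinguishable.

Conditioning on the output acts on the spins as a random field, which screens boundary conditions when the signal is strong enough. Hence, on the torus, the two outputs have nearly the same conditional law in any large square, given the rest. Resampling three such squares in turn forgets the starting point with a fixed probability. This forces the two laws to agree on the whole torus.

### B. Universal amplitude and asymptotic law

We call a model **admissible** if it has the following two properties. Our conventions are in Sec. IV A.

**(M) Monotonicity.** Raising one spin never increases the energy cost of raising another. This is the Fortuin–Kasteleyn–Ginibre (FKG) lattice condition.

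**(C) Planar convergence.** There is $R>0$ such that, for every bounded domain $\Omega$ with $C^2$ Jordan boundary and all distinct $x_1,\dots,x_n\in\Omega$,

$$\lim_{L\to\infty}L^{n/8}\big\langle S_{\lfloor Lx_1\rfloor}\cdots S_{\lfloor Lx_n\rfloor}\big\rangle^+_{L\Omega}=R^n\langle\sigma(x_1)\cdots\sigma(x_n)\rangle^+_\Omega .$$

The right side contains the Ising conformal correlation with plus boundary condition, normalised to $|x-x'|^{-1/4}$ at short distance.

On the $L\times L$ torus, let $M=\sum_xS_x$ and $m=M/L^2$. As in Ref. [5], let $\hat m$ be $m$ plus an independent centred Gaussian of variance $L^{-2}$. Let $\tilde p_L$ be the density of $u=\hat m/\sqrt{\langle m^2\rangle_L}$.

Two model-independent constants appear below. The first, $B_*^2$, is the integral of the conformal two-point function over the unit square torus. The second, $\tilde A_*>0$, is the amplitude of the continuum critical isotherm, constructed in Sec. IV F. We set

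$$c^{**}=B_*^{16}/\tilde A_*^{15}. \tag{1}$$

## II. Results

**Theorem 1 (one limit law).** *For every admissible model, $\tilde p_L$ and each of its derivatives converge uniformly on $\mathbb R$ as $L\to\infty$. The limit $\tilde p$ is the same for all admissible models, as are the limits of all moments of $u$.*

**Theorem 2 (one tail).** *For every admissible model,*

$$S(u)=\lim_{L\to\infty}-\frac{\mathrm d\log\tilde p_L(u)}{\mathrm du}\sim c^{**}u^{15}\qquad(u\to\infty). \tag{2}$$

*Moreover, whenever $u_L\to\infty$ and $u_L/L^{1/8}\to0$,*

$$-\log P_L\Big(m\ge u_L\sqrt{\langle m^2\rangle_L}\Big)\sim\frac{c^{**}}{16}\,u_L^{16}. \tag{3}$$

Equation (2) is the law tested in Ref. [5]. Equation (3) removes the need to take $L\to\infty$ first, and covers all rare fluctuations in which the magnetisation per spin tends to zero.

To obtain examples, take $S_x=\pm1$ and

$$\mathcal H=-\sum_{\langle x,z\rangle}S_xS_z-J'\sum_I\Phi(I)\prod_{x\in I}S_x . \tag{4}$$

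The potential $\Phi$ has finite range, vanishes on sets of odd size, and is invariant under all lattice symmetries.

**Corollary.** *Suppose that, for every pair $x,z$ that are not nearest neighbours,*

$$\Phi(\{x,z\})\ge\sum_{I\supsetneq\{x,z\}}|\Phi(I)|. \tag{5}$$

*Then, for all sufficiently small $J'\ge0$, the model (4) is admissible at the critical temperature constructed in Ref. [11]. Theorems 1–3 therefore hold for it.*

Condition (5) holds on a set with non-empty interior among potentials of any given range. It includes a diagonal coupling $J_2>0$ together with a four-spin plaquette coupling $J_4$ of either sign, provided $|J_4|\le J_2$.

### A. Universal combination of amplitudes

Let $h$ be the field in units of the temperature, and let $g(h)-g(0)=\lim_LL^{-2}\log\langle e^{hM}\rangle_L$. Write $A_*=15\tilde A_*/16$.

**Theorem 3 (amplitudes).** *For every admissible model, with the constant $R$ of (C),*

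$$\sqrt{\langle m^2\rangle_L}\sim RB_*L^{-1/8},\qquad g'(h)\sim R^{16/15}\tilde A_*h^{1/15}\quad(h\downarrow0), \tag{6}$$

*where $g'$ is either one-sided derivative. Whenever $h\to0$ and $hL^{15/8}\to\infty$,*

$$\log\langle e^{hM}\rangle_L\sim A_*L^2(Rh)^{16/15}. \tag{7}$$

Equation (7) gives the extensivity assumed in Refs. [3,5]. Equation (6) proves the matching assumption of Ref. [5]: the lattice amplitudes are $B=RB_*$ and $\tilde A=R^{16/15}\tilde A_*$, so $c^{**}=B^{16}/\tilde A^{15}$ in every admissible model.

Salas and Sokal evaluated $B_*^2=1.552\,432\,95\ldots$ [12], and integrable field theory gives $\tilde A_*=1.277\,582\,27\ldots$ [13]. These values give $c^{**}\approx0.855\,598$. The theorems do not use them.

## III. Conclusions

For monotone models, the distribution on the torus contains no non-universal information beyond the factor $R$ already visible in planar correlations. This holds for typical and rare fluctuations alike, and gives a generalised central limit theorem for an infinite family of critical systems.

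Three limitations remain.

- The Blume–Capel model satisfies (M) for every crystal field, but we do not prove (C) for it. For that model, our theorems reduce the leading tail law and amplitude relation of Ref. [5] to the standard conjecture of planar conformal invariance.
- The Corollary uses Ref. [11], a preprint, and needs condition (5). Theorems 1–3 do not depend on that preprint.
- We do not treat the algebraic prefactor, or prove the numerical value of $\tilde A_*$.

## IV. Methods

### A. Models

Spins take values in a finite symmetric subset of $[-1,1]$ containing $\pm1$. The Hamiltonian is translation invariant, has finite range, and is even under reversal of all spins. We write $\langle\cdot\rangle^\eta_\Lambda$ for the Gibbs state in $\Lambda$ with exterior spins $\eta$.

Under (M), increasing functions are positively correlated, and their means increase with $\eta$. With plus exterior, these means decrease as $\Lambda$ grows. These properties survive multiplication of the weight by positive single-site factors.

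The critical nearest-neighbour model, with spins $\sigma_x$ and coupling $\beta_0$, is admissible [8]. It serves as our reference, and its constant in (C) is $R_0$.

*Proof of the Corollary.* The main theorem of Ref. [11] states the following for each $\Phi$ as in (4) and all small $|J'|$. There are an inverse temperature $\beta_c(J')$ and a factor $Z_\sigma(J')$, continuous at zero with $Z_\sigma(0)=1$, such that the rescaled $n$-spin correlations converge to $Z_\sigma^n$ times the nearest-neighbour limits. This holds in every bounded $C^2$ Jordan domain with exterior spins fixed to $+1$. It is (C) with $R=Z_\sigma R_0$.

Condition (M) requires the coefficient of $S_xS_z$ in $-\mathcal H$ to be non-negative whatever the other spins are. For nearest neighbours this holds when $J'$ is small. For other pairs it follows from (5). ∎

Below, $\|\cdot\|$ denotes total variation, and integer parts are ignored. Constants $c,C>0$ may depend on the model and on fixed shapes. They never depend on sizes, exterior spins or fields.

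### B. Two a priori estimates

Let $\Lambda$ be the torus of side $\ell$, a rectangle with sides of order $\ell$, or the set of sites in $\ell\Omega$. Exterior spins are arbitrary. Put

$$K_n(\mathbf x)=R^{-n}\ell^{n/8}\langle S_{x_1}\cdots S_{x_n}\rangle,\qquad \|K_n\|_p^p=\ell^{-2n}\sum_{\mathbf x\in\Lambda^n}|K_n(\mathbf x)|^p .$$

Bounds of the following type are familiar for the Ising model [14].

**Lemma 1.** $\|K_n\|_6\le C^nn^{n/6}$.

*Proof.* Let $\rho_i$ be the distance from $x_i$ to the other points and to the exterior, truncated to $[1,\ell/2]$. For the points whose $\rho_i$ exceeds a fixed multiple of the range, condition on all spins outside the discs of radius $\rho_i/3$ around them. These discs are conditionally independent. By (M), and by (C) for a disc, each central spin has conditional mean at most $C\rho_i^{-1/8}$ in modulus. Bounding the other spins by one gives

$$|K_n|^6\le C^n\prod_i(\rho_i/\ell)^{-3/4}.$$

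Bound each factor by a sum of $n$ terms, one for each other point and one for the exterior or the cutoff. Each of the $n^n$ resulting products corresponds to a directed graph with one arrow leaving each point. Sum first over leaves and then over cycles. The kernel $|x-x'|^{-3/4}$ is locally square-integrable, and the power $-3/4$ of the distance to the boundary is integrable. Each product therefore contributes at most $C^n$. ∎

We use two consequences. First, the variables

$$X=R^{-1}\ell^{-15/8}\sum_xS_x,\qquad Q=\ell^{-7/4}\sum_xS_xS'_x$$

have uniformly bounded exponential moments of every order. Here $S'$ is an independent copy, possibly with other exterior spins, and the sums may run over any subset of $\Lambda$. Indeed, their $n$th moments are at most $C^nn^{n/3}$ in modulus. Second, pointwise convergence of $K_n$ at distinct points implies convergence in $L^2$, and sets of vanishing density are negligible.

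The next estimate concerns only the reference model. It uses the Ding–Song–Sun inequality [15]: for an Ising ferromagnet on a finite graph, any field $f$ and any field $k\ge0$,

$$\langle\sigma_o\rangle_{f+k}-\langle\sigma_o\rangle_{f-k}\le\langle\sigma_o\rangle_k-\langle\sigma_o\rangle_{-k}. \tag{8}$$

Infinite fields are allowed, provided $f$ and $k$ are not both infinite at one site. The following consequence also appears in Ref. [16].

**Lemma 2.** *Consider the critical Ising model with arbitrary fields and pinned spins. For disjoint sets $U,V$ of sites, consider the ratios $P(\sigma_U|\sigma_V)/P(\sigma_U|\sigma'_V)$.*

1. *They are at most $C$ if a bounded number of annuli of fixed shape separate $U$ from $V$.*
2. *They are at most $1+C(r/L)^\kappa$ if $V$ lies in a box of side $r$ at distance at least $L/100$ from $U$, and $r/L$ is small. Here $\kappa\in(0,1)$ is a constant.*

*Proof.* Let

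$$H(\sigma_U,\sigma_V)=\log\frac{P(\sigma_U,\sigma_V)P(-,-)}{P(\sigma_U,-)P(-,\sigma_V)}.$$

Marginals preserve the FKG lattice condition [17], so $0\le H\le H(+,+)$. The ratios are therefore at most $e^{2H(+,+)}$.

Contract $U$ and $V$ to single vertices. Apply (8) with $o=U$ and $k=\infty$ at $V$, and optimise over $f_o$. This gives $\tanh[H(+,+)/4]\le\phi$, where $\phi$ is the zero-field Fortuin–Kasteleyn probability that the two vertices are connected.

An annulus of fixed shape contains a dual circuit with probability at least $c$, for all boundary conditions [18]. Thus $\phi\le1-c$ in case 1. Using of order $\log(L/r)$ nested annuli gives $\phi\le C(r/L)^\kappa$ in case 2. ∎

### C. Noisy copies in planar domains

Fix $\lambda>0$. Given $S$, choose independent signs $y_x=\pm1$ with probabilities $(1\pm\epsilon S_x)/2$. Use

$$\epsilon=\lambda L^{-7/8}/R\ \text{ for the admissible model},\qquad \epsilon_0=\lambda L^{-7/8}/R_0\ \text{ for the reference model}.$$

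Let $\mu_L$ and $\nu_L$ be the respective laws of $y$ on the torus. The subscripts $\mu$ and $\nu$ will label the two models.

Relative to the uniform measure $\mathbb P$, the law of $y$ in any region has density

$$Z(y)=\Big\langle\prod_x(1+\epsilon y_xS_x)\Big\rangle=\sum_I\epsilon^{|I|}\Big\langle\prod_{x\in I}S_x\Big\rangle\prod_{x\in I}y_x . \tag{9}$$

This is a polynomial chaos expansion, as in Ref. [14]. By orthogonality and Lemma 1,

$$\mathbb EZ^2\le\sum_n\frac{\lambda^{2n}}{n!}\|K_n\|_2^2\le C(\lambda). \tag{10}$$

Conditioning on some of the $y_x$ multiplies the spin weight by single-site factors. In particular, Lemma 2 also holds for the law of $y_U$ given $y_V$ and any further coordinates of $y$.

Let $\square(a)$ be the square of side $aL$ about a chosen site of the torus. Set $D=\square(0.9)$. Choose a dilate $\hat D$ of a fixed smooth domain with $\square(0.98)\subset\hat D\subset\square(0.99)$, and put $\mathcal A=\hat D\setminus D$. Let $\pi^\eta$ be the law of $y_D$ given $y_{\mathcal A}$ for the model in $\hat D$ with exterior $\eta$.

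**Lemma 3.** *For either model, $\|\pi^\eta-\pi^-\|\le\|\pi^+-\pi^-\|$. For fixed $\lambda$, $\|\pi_\mu^\pm-\pi_\nu^\pm\|\to0$ in $\mu_L$-probability.*

*Proof.* The function $\log(1+\epsilon y_xS_x)$ has increasing differences in $(y_x,S_x)$. By (M) and the four-functions theorem [17], both $\pi^\eta/\pi^-$ and $\pi^+/\pi^\eta$ increase with $y_D$, and these laws are stochastically ordered. The event $\{\pi^\eta>\pi^-\}$ is therefore increasing. Evaluating the three laws on it proves the first claim.

By (C), Lemma 1 and (9), the densities in $\hat D$ satisfy $\mathbb E(Z_\mu^\pm-Z_\nu^\pm)^2\to0$. Moreover,

$$\|\pi_\mu^\pm-\pi_\nu^\pm\|\le\frac{\mathbb E\big[|Z_\mu^\pm-Z_\nu^\pm|\,\big|\,y_{\mathcal A}\big]}{Z_\nu^\pm(y_{\mathcal A})},$$

where the denominator is the density of $y_{\mathcal A}$. Call it $Z$. We show that it is rarely small, following Ref. [19].

Up to a constant factor, $Z=\langle\exp(h_0\sum_{\mathcal A}y_x\sigma_x)\rangle$ with $\tanh h_0=\epsilon_0$. Thus $\log Z$ extends to a convex function of real $y$. We have $\mathbb EZ=1$ and $\mathbb EZ^2\le C(\lambda)$. With two replicas,

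$$\mathbb E\big[Z^2|\nabla\log Z|^2\big]=h_0^2\Big\langle\sum_{x\in\mathcal A}\sigma_x\sigma'_x\prod_{z\in\mathcal A}(1+\epsilon_0^2\sigma_z\sigma'_z)\Big\rangle\le C(\lambda)$$

by the exponential moments of $Q$. The Paley–Zygmund and Markov inequalities now give a set $G$, with $\mathbb P(G)\ge c(\lambda)$, on which $Z\ge1/2$ and $|\nabla\log Z|\le C(\lambda)$.

The supremum of the tangent planes of $\log Z$ at points of $G$ is a convex Lipschitz function. It lies below $\log Z$ and equals it on $G$. Talagrand's Gaussian concentration for convex Lipschitz functions of independent signs [20] then shows that $\mathbb P(Z<t)\to0$ as $t\downarrow0$, uniformly in $L$.

The second claim therefore holds in $\mathbb P$-probability. By (10) and Cauchy–Schwarz, it holds in $\mu_L$-probability. ∎

### D. Screening by the noisy copy

**Lemma 4.** *Let $y$ have law $\mu_L$. There is a function $e(\lambda)$, tending to zero as $\lambda\to\infty$, such that*

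$$\limsup_{L\to\infty}E\|\pi_\nu^+-\pi_\nu^-\|\le e(\lambda).$$

The proof adapts the Aizenman–Wehr argument [21] and disagreement percolation [22–24] to a field that is correlated with another model. A related zero-field bound, of total variation by a magnetisation difference, appears in Ref. [16].

*Proof.* Let $\Pi^\pm$ be the Ising measures in $\hat D$ with exterior $\pm$ and extra weight $\prod_{x\in\mathcal A}(1+\epsilon_0y_x\sigma_x)$. It suffices to bound the distance between their marginals on $D$. Put $\mathcal A'=\square(0.96)\setminus\square(0.92)$. Constants in this proof do not depend on $\lambda$, and $L$ is large enough that $\epsilon$ and $\epsilon_0$ are small.

*Step 1: the magnetisation difference is small.* Let $F=\log[Z_\nu^+(y_{\mathcal A})/Z_\nu^-(y_{\mathcal A})]$. By Lemma 2, changing $y$ on $\mathcal A'$ changes $F$ by at most $C$.

Condition on $S$ and on $y$ outside $\mathcal A'$. The remaining signs are independent, so

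$$\sum_{x\in\mathcal A'}(1-\epsilon^2S_x^2)\,E[\partial_xF]=\mathrm{Cov}\Big(F,\sum_{x\in\mathcal A'}y_x\Big)\le CL,$$

where $\partial_xF=\frac12(F|_{y_x=1}-F|_{y_x=-1})$.

Let $m_x^\pm$ be the means of $\sigma_x$ with the factor at $x$ removed. Then

$$\partial_xF=\operatorname{artanh}(\epsilon_0m_x^+)-\operatorname{artanh}(\epsilon_0m_x^-)\ge\epsilon_0(m_x^+-m_x^-).$$

Restoring that factor multiplies $m_x^+-m_x^-$ by at most 2. Hence

$$E\sum_{x\in\mathcal A'}\big(\langle\sigma_x\rangle_{\Pi^+}-\langle\sigma_x\rangle_{\Pi^-}\big)\le CL/\epsilon_0. \tag{11}$$

*Step 2: a disagreement cluster.* Take independent $\sigma\sim\Pi^+$ and $\sigma'\sim\Pi^-$, and put $d=(\sigma-\sigma')/2$. Using independent coins, open each edge $xz$ with $d_x=d_z\ne0$ with probability $1-e^{-4\beta_0}$. This is the representation of Ref. [22]. Let $\mathcal C$ be the set of sites joined to the exterior by open edges.

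The fields depend only on $\sigma+\sigma'$. Given that sum and the open edges, the signs of $d$ on the other clusters of $\{d\ne0\}$ are independent and uniform. Therefore

$$P_y(x\in\mathcal C)=\tfrac12\big(\langle\sigma_x\rangle_{\Pi^+}-\langle\sigma_x\rangle_{\Pi^-}\big). \tag{12}$$

Also, the configuration equal to $\sigma'$ on $\mathcal C$ and to $\sigma$ elsewhere has law $\Pi^-$. This couples $\Pi^+$ and $\Pi^-$ so that they differ only on $\mathcal C$.

Call an open edge *blue* if $d=+1$ at its ends. Blue edges are increasing functions of $\sigma$, $-\sigma'$ and the coins, so they are positively associated. The same construction applies in any domain. We label its exterior conditions by pairs such as $+/-$.

*Step 3: a local event at zero field.* Let $b$ be a box of side $r$, and let $3b$ and $5b$ be its concentric enlargements. Let $n_b$ count the sites of $b$ joined to $\partial(3b)$ by blue paths. Let $\mathcal G_b$ be the event that a blue circuit in $3b$ surrounds $b$ and $n_b\ge c_1r^{15/8}$. We claim that, for suitable $c_1,c_2>0$,

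$$P(\mathcal G_b)\ge c_2\quad\text{at zero field, for all exterior conditions on }5b. \tag{13}$$

Start with exterior $+/-$. Equation (12) and the one-point asymptotics give $En_b\ge cr^{15/8}$. Applying (12) in disjoint discs around $x$ and $z$ shows that both are counted with probability at most $C|x-z|^{-1/4}$. Thus $En_b^2\le Cr^{15/4}$, and Paley–Zygmund gives $P(n_b\ge c_1r^{15/8})\ge c$.

By Lemma 2, this bound holds for all exterior conditions, and hence for two infinite-volume copies. In that state an $r\times3r$ rectangle has a short blue crossing with probability at least $c$. For any positively associated bond percolation with the symmetries of $\mathbb Z^2$, the theorem of Köhler-Schindler and Tassion [25] turns such a bound into a scale-independent lower bound for long crossings. Four long crossings produce the circuit. Positive association and Lemma 2 now give (13).

*Step 4: the event survives the field.* Take $b\subset\mathcal A'$ with $5b\subset\mathcal A$, and suppose that $\theta=\epsilon_0r^{7/8}\le1$. Use the least favourable exterior, $-/+$, on $5b$. For a function $0\le f\le1$ of the two copies, let

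$$Y_f(y)=\Big\langle f\prod_{x\in5b}(\alpha_x+\gamma_xy_x)\Big\rangle,\qquad \alpha_x=1+\epsilon_0^2\sigma_x\sigma'_x,\quad \gamma_x=\epsilon_0(\sigma_x+\sigma'_x),$$

where the average is at zero field. If $f$ is the probability of $\mathcal G_b$ given the spins, then $\mathcal G_b$ has probability $Y_f/Y_1$ in the field.

For $p\ge2$, Bonami's hypercontractive inequality [26] gives

$$\|Y_f-\langle f\rangle\|_{L^p(\mathbb P)}^2\le\Big\langle f\bar f\Big[\prod_x\big(\alpha_x\bar\alpha_x+(p-1)\gamma_x\bar\gamma_x\big)-\prod_x\alpha_x-\prod_x\bar\alpha_x+1\Big]\Big\rangle,$$

where bars refer to an independent second pair of copies. Each product equals $\exp[\theta^2\mathcal Q+O_p(\epsilon_0^4r^2)]$, with $\mathcal Q$ a fixed linear combination of overlaps $Q$ at scale $r$. Since $\epsilon_0^4r^2\le\theta^2$, the exponential moments of $Q$ bound the right side by $C_p\theta^2$.

Call $b$ *bad* if $Y_f<c_2/2$ or $Y_1>2$. By (13) and Markov's inequality, $\mathbb P(b\text{ bad})\le C_p\theta^p$. Because $\theta\le1$, Lemma 1 at scale $r$ bounds the $L^2$ norm of the $\mu_L$-density of $y_{5b}$ by $C$. Hence

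$$\mu_L(b\text{ bad})\le C_p\theta^{p/2}. \tag{14}$$

If $b$ is not bad, monotonicity gives $P_y(\mathcal G_b)\ge c_2/4$. If $\mathcal C$ meets $b$ and $\mathcal G_b$ occurs, the circuit joins all $n_b$ counted sites to $\mathcal C$. Both events are increasing, so for such a box

$$P_y(\mathcal C\cap b\ne\emptyset)\le Cr^{-15/8}E_y|\mathcal C\cap b|. \tag{15}$$

*Step 5: choosing a ring.* Put $r=qL$ with $q$ small. The annulus $\mathcal A'$ contains of order $1/q$ disjoint concentric rings made of boxes of side $r$. By (11), (12), (14) and (15), the expected number of these boxes that meet $\mathcal C$ is at most

$$C/(q\theta)+C_pq^{-2}\theta^{p/2}.$$

On some ring, this number is therefore at most $C/\theta+C_pq^{-1}\theta^{p/2}$.

Under the coupling of Step 2, the two configurations on that ring differ only in those boxes. Given the spins on the ring, $\Pi^+$ and $\Pi^-$ have the same conditional law on $D$. Change the ring configuration one box at a time. By Lemma 2, each change moves that law by at most $Cq^\kappa$. Thus

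$$E\|\pi_\nu^+-\pi_\nu^-\|\le Cq^\kappa\big(\theta^{-1}+C_pq^{-1}\theta^{p/2}\big).$$

Here $\theta=\lambda q^{7/8}/R_0$. Choose $q$ so that $\theta=q^{\kappa/2}$, and take $p=4/\kappa$. The bound becomes $Cq^{\kappa/2}$, and $q\to0$ as $\lambda\to\infty$. ∎

### E. From planar domains to the torus

**Proposition.** *For every $\lambda$, $\|\mu_L-\nu_L\|\to0$ as $L\to\infty$.*

*Proof.* Let $D_1,D_2,D_3$ be the translates of $D$ centred at $(iL/3,iL/3)$. Each complement $\Gamma_i$ is a cross of width $L/10$. Let $P_i$ be the Markov kernel that resamples $y_{D_i}$ from $\nu_L(\cdot\,|\,y_{\Gamma_i})$. It preserves $\nu_L$.

For each model, the torus law of $y_{D_i}$ given $y_{\Gamma_i}$ is a mixture of the laws $\pi^\eta$. By Lemma 3, the distance between the two models' conditional laws is at most

$$\|\pi_\mu^+-\pi_\mu^-\|+\|\pi_\mu^--\pi_\nu^-\|+\|\pi_\nu^+-\pi_\nu^-\|\le2\|\pi_\nu^+-\pi_\nu^-\|+o(1)$$

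in $\mu_L$-probability. Lemma 4 gives

$$\limsup_L\|\mu_L-\mu_LP_i\|\le2e(\lambda). \tag{16}$$

Next we couple two runs of $P=P_1P_2P_3$ started from arbitrary configurations.

1. By Lemma 2, the first update can make them agree, with probability at least $c$, on the square $U_1$ of side $0.8L$ concentric with $D_1$.
2. They then differ on $\Gamma_2$ only within $\Gamma_2\setminus U_1$. This set consists of two rectangles, each at distance more than $L/6$ from $\Gamma_3$. By Lemma 2, the second update can make them agree on all of $\Gamma_3$ with probability at least $c$.
3. The third update then makes them identical.

So $P$ contracts total variation by a factor $1-c_3$, with $c_3>0$ independent of $L$ and $\lambda$. Consequently

$$\|\mu_L-\nu_L\|\le\sum_i\|\mu_L-\mu_LP_i\|+(1-c_3)\|\mu_L-\nu_L\|,$$

and (16) gives $\limsup_L\|\mu_L-\nu_L\|\le6e(\lambda)/c_3$.

Finally, flipping each sign independently with probability $(1-\lambda'/\lambda)/2$ lowers the parameter from $\lambda$ to $\lambda'$ in both models. This cannot increase total variation. The distance at any fixed $\lambda'$ is therefore bounded by the distance at arbitrarily large $\lambda$, and so tends to zero. ∎

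The difference $Z_\mu-Z_\nu$ of the torus densities tends to zero in $L^1(\mathbb P)$ and is bounded in $L^2(\mathbb P)$. It thus tends to zero in $L^{4/3}$. Its degree-$n$ part $Y$ satisfies $\|Y\|_4\le3^{n/2}\|Y\|_2$ [26], so Hölder's inequality gives

$$\|Y\|_2\le3^{n/2}\|Z_\mu-Z_\nu\|_{4/3}\to0.$$

By (9) and Lemma 1, the torus functions $K_n$ of the two models therefore differ by $o(1)$ in $L^2$.

For the reference model, these functions converge at distinct points to the conformal torus correlations [9]. Hence all moments of $X=M/(RL^{15/8})$ have model-independent limits, and $\langle X^2\rangle\to B_*^2$. The bounds of Lemma 1 then give convergence in law, together with the generating functions, to a model-independent variable $X_*$. This proves the moment statement in Theorem 1 and the first half of (6).

### F. Thermodynamic limit and rare fluctuations

The comparison of plus and minus blocks below is in the spirit of Ref. [6].

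Consider rectangles with sides $\ell[1+o(1)]$ and plus exterior. We first show that $X$ has a model-independent limit law in them.

Restrict the sum defining $X$ to a concentric square of side $(1-a)\ell$. By (M), its law lies stochastically between those obtained in a smooth inner domain and a smooth outer domain. By (C) and Lemma 1, these two laws have model-independent limits. The conformal one-point function is proportional to the conformal radius to the power $-1/8$ [8]. The two limiting means therefore merge as both domains approach the square. Ordered laws with merging means have the same limit. The omitted sum tends to zero in $L^2$ as $a\to0$, by Lemma 1.

The limits

$$\Psi^\pm(s)=\lim_{\ell\to\infty}\log\langle e^{sX}\rangle^\pm$$

thus exist and are model independent. Evaluate them in the reference model. Inequality (8), with $f$ uniform and $k=\infty$ on the exterior, bounds the derivative of their difference by twice the zero-field mean of $X$. Therefore

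$$0\le\Psi^+(s)-\Psi^-(s)\le Cs\qquad(s\ge0). \tag{17}$$

Now let $h\to0$ with $hL^{15/8}\to\infty$. Fix $s>0$ and put $\ell=(s/Rh)^{8/15}$, so that $1\ll\ell\ll L$. Partition the torus into $(L/\ell)^2[1+o(1)]$ rectangles as above.

The factor of $e^{hM}$ belonging to each rectangle is increasing. Its conditional mean, given all other spins, lies between its means with minus and plus exterior. Removing these factors one at a time gives

$$\frac{\Psi^-(s)}{s^{16/15}}-o(1)\le\frac{\log\langle e^{hM}\rangle_L}{L^2(Rh)^{16/15}}\le\frac{\Psi^+(s)}{s^{16/15}}+o(1).$$

The middle expression does not depend on $s$. Together with (17), this shows that $\sup_s\Psi^-(s)/s^{16/15}$ and $\inf_s\Psi^+(s)/s^{16/15}$ have a common value. We define $A_*$ to be this value and $\tilde A_*=16A_*/15$. Then (7) holds, and $\Psi^\pm(s)=A_*s^{16/15}+O(s)$.

Letting $L$ grow sufficiently fast as $h\downarrow0$ gives $g(h)-g(0)\sim A_*(Rh)^{16/15}$. Convexity allows us to differentiate this relation, which gives the second half of (6). We have $A_*>0$ because the nearest-neighbour magnetisation is at least $ch^{1/15}$ [27]. This completes Theorem 3.

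For $u_L$ as in (3), Eq. (7) and spin-reversal symmetry give

$$u_L^{-16}\log\langle e^{tu_L^{15}X}\rangle_L\to A_*|t|^{16/15}\qquad(t\in\mathbb R).$$

The limit is finite and differentiable. By the Gärtner–Ellis theorem [28], $X/u_L$ obeys a large-deviation principle with speed $u_L^{16}$ and rate

$$\sup_t\big(tw-A_*|t|^{16/15}\big)=\frac{w^{16}}{16\tilde A_*^{15}}.$$

Since $\sqrt{\langle X^2\rangle}\to B_*$, taking $w=B_*$ proves (3).

### G. The probability density and its logarithmic derivative

We bound the characteristic function by a block argument, as was done for the Ising model in Refs. [6,7].

Since $\Psi^-(s)/s\to\infty$, the limit law in a square with minus exterior is unbounded above. By (M) and symmetry, in any large square with any exterior, both $X\ge1$ and $X\le-1$ have probability at least $c$. The fourth moment is bounded, so a Taylor expansion gives $|\langle e^{itX}\rangle^\eta|\le1-c$ for $t_0/2\le|t|\le t_0$, with some fixed $t_0>0$.

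On the torus, take $C\le|t|\le cL^{15/8}$ and choose $\ell$ with $|t|(\ell/L)^{15/8}\in[t_0/2,t_0]$. Place of order $|t|^{16/15}$ mutually non-interacting squares of side $\ell$, and condition on their complement. This gives

$$|\langle e^{itX}\rangle_L|\le e^{-c|t|^{16/15}}.$$

For $|t|\ge cL^{15/8}$, the Gaussian in $\hat m$ supplies the factor $\exp(-t^2/2R^2L^{7/4})$, which obeys a bound of the same form. Fourier inversion and dominated convergence show that $\tilde p_L$ converges uniformly, with all derivatives, to the density of $X_*/B_*$. This completes Theorem 1.

It remains to prove (2). Let $\mathcal F(s)=Ee^{sX_*}$ and $\Psi=\log\mathcal F$. A diagonal argument in (7) gives $\Psi(s)\sim A_*s^{16/15}$ as $s\to\infty$.

Because $X_*$ is model independent, we may use the Lee–Yang theorem [29] for the reference model. Its finite-volume generating functions are products of factors $1+s^2/t_k^2$ with $t_k$ real. Hence $\mathcal F$ has no zeros with $\operatorname{Re}s>0$, and $|\mathcal F(a+it)|$ is non-decreasing in $a\ge0$. Since $\operatorname{Re}\Psi(z)\le\Psi(\operatorname{Re}z)$, the Montel–Vitali theorem gives

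$$s^{-16/15}\Psi(sz)\to A_*z^{16/15} \tag{18}$$

locally uniformly on $\operatorname{Re}z>0$, with all derivatives.

Tilt the law of $X_*$ by $e^{sX_*}$. Its mean becomes $w=\Psi'(s)\sim\tilde A_*s^{1/15}$, and its variance becomes $v^2=\Psi''(s)\asymp s^{-14/15}$. By (18), its standardised characteristic function converges pointwise to that of a standard Gaussian.

To dominate it, fix $k$ so large that $\operatorname{Re}(k^{-1}+i)^{16/15}<0$. This is possible because $\cos(8\pi/15)<0$.

- For $|t|\le ks$, we have $\operatorname{Im}(1+i\tau)^{1/15}\ge c\tau$ on $[0,k]$. Integrating the derivative of (18) along the vertical line gives $|\mathcal F(s+it)|/\mathcal F(s)\le e^{-cv^2t^2}$.
- For $|t|>ks$, monotonicity and (18) give $|\mathcal F(s+it)|\le|\mathcal F(|t|/k+it)|\le e^{-c|t|^{16/15}}$.

Since $\mathcal F(s)\ge1$ and $v\to0$, these bounds dominate the standardised characteristic function. The standardised tilted density and its derivative therefore converge uniformly to their Gaussian counterparts. Undoing the tilt at its mean, the density $p_*$ of $X_*$ is positive at $w$ and satisfies

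$$-\frac{p_*'(w)}{p_*(w)}=s+o(1/v)\sim\Big(\frac{w}{\tilde A_*}\Big)^{15}.$$

Finally, $\tilde p(u)=B_*p_*(B_*u)$. Hence $S(u)\sim(B_*^{16}/\tilde A_*^{15})\,u^{15}$, which is (2). ∎
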